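\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calo}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
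\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\title{McKay equivalence for crepant moduli spaces in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction.}

Let $V$ be a complex vector space of dimension $n$, let $\Gamma\subset SL(V)$ be a finite subgroup, and put $Y=V/\Gamma$. A \emph{$\Gamma$-constellation} is an equivariant coherent sheaf on $V$ whose space of sections is the regular representation. For a generic stability parameter $\theta$, the $\theta$-stable constellations have a fine moduli scheme $M_\theta$, projective over $Y$. The $\Gamma$-Hilbert scheme $\Hilb^\Gamma(V)$ is one of these (see \cite{CI}). Let $X\subset M_\theta$ be the closure of the set of free orbits, with its reduced structure. It comes with a birational map $\pi:X\to Y$, and the universal family $\PP$ on $X\times V$ is the kernel of a functor
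$$
\Phi:D^b(\Coh(X))\to D^b(\Coh^\Gamma(V)).
$$
Our main result is

\begin{theorem}\label{main}
Assume that $X$ is a crepant resolution of $Y$, and that $n\leq 4$ or, more generally, $\dim X\times_YX\leq n+2$. Then $\Phi$ is an equivalence if and only if the scheme $M_\theta$ is smooth along $X$.

In particular, if $\Gamma\subset SL(4,\C)$ and the scheme $\Hilb^\Gamma(\C^4)$ is a crepant resolution of $\C^4/\Gamma$, then the universal cluster gives an equivalence $D^b(\Coh(\Hilb^\Gamma(\C^4)))\cong D^b(\Coh^\Gamma(\C^4))$.
\end{theorem}

It was M. Reid \cite{R} who proposed that the tautological bundles should realize the McKay correspondence whenever the $\Gamma$-Hilbert scheme is a crepant resolution. The abstract equivalence is also a case of the conjecture of A. Bondal and D. Orlov \cite{BO}.

For $n=2$ the equivalence is proved in \cite{KV}. T. Bridgeland, A. King and M. Reid \cite{BKR} proved it when $\dim X\times_YX\leq n+1$, and under this bound they also showed that $X$ is automatically a crepant resolution. Their bound always holds for $n=3$. For $n=4$ it fails as soon as $\pi$ contracts a divisor to a point, as happens already for the scalar group of order $4$. Smoothness and crepancy cannot be automatic in this dimension, since $\C^4/\{\pm1\}$ has no crepant resolution. T. Logvinenko \cite{L} replaced the bound by the condition that distinct members of the family have no $\Ext$ groups between them in a certain range of degrees; in our situation this orthogonality is what has to be proved. By other methods, a McKay equivalence is known in all dimensions for projective crepant resolutions when $\Gamma$ is symplectic (R. Bezrukavnikov and D. Kaledin \cite{BK}) or abelian (Y. Kawamata \cite{Ka}). Theorem~\ref{main} puts no such restriction on the group.

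One dimension higher, we obtain the numerical form of the correspondence. For an irreducible representation $\rho$ of $\Gamma$, let $\R_\rho=\Hom_\Gamma(\rho,\PP)$ be the corresponding tautological bundle on $X$.

\begin{theorem}\label{five}
Assume that $X$ is a crepant resolution, that $M_\theta$ is smooth along $X$, and that $n\leq5$ or, more generally, $\dim X\times_YX\leq n+3$. Then the classes $\ch(\R_\rho)$ form a $\Q$-basis of $H^\bullet(X,\Q)$ and a $\Z$-basis of $\ch(K_0(X))$.
\end{theorem}

Theorem~\ref{main} also has a global version.

\begin{theorem}\label{global}
Let a finite group $\Gamma$ act faithfully on a smooth connected quasi-projective fourfold $U$, so that the stabilizer of every point $u$ lies in $SL(T_uU)$. Assume that the connected component $X$ of the scheme $\Hilb^\Gamma(U)$ which contains the free orbits is a crepant resolution of $U/\Gamma$. Then the universal cluster gives an equivalence $D^b(\Coh(X))\cong D^b(\Coh^\Gamma(U))$.
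\end{theorem}

Here is the plan of the proof. Let $\Psi$ be the adjoint of $\Phi$. The kernel of $\Psi\Phi$ splits as $\calo_\Delta\oplus\N$, and we have to show that $\N=0$. The intersection theorem of commutative algebra, used as in \cite{BM} and \cite{BKR}, no longer gives this. It does show that $\N$ vanishes near the diagonal, and that it is a single sheaf up to a shift.

The main step turns the first of these facts into a global statement. If $\N$ vanishes near the diagonal, then every Hochschild cohomology class of the orbifold $[V/\Gamma]$ can be carried across $\Phi$ to a class on $X$. Consequently $\Phi\Psi$ commutes with all these classes. But the Hochschild homology of the orbifold is a free module of rank one over its Hochschild cohomology. This forces $\Phi\Psi$ to act on it as the identity, and it follows that $\N$ acts by zero on Chern characters.

Finally, the decomposition theorem shows that a non-zero sheaf with the support available to $\N$ cannot act by zero on Chern characters.

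\medskip

These results fall short of the general McKay conjecture. We say nothing about crepant resolutions which are not moduli spaces, even for $n=4$, and for $n=5$ we do not prove that $\Phi$ is an equivalence (see Remark~\ref{rem5}).

\subsection{Notations.}

We put $R=\calo(V)^\Gamma$ and $\Lambda=\calo(V)\#\Gamma$, and we identify $\Coh^\Gamma(V)$ with the category of finitely generated $\Lambda$-modules. Since $\Gamma$ contains no reflections, $\Lambda\cong\End_R(\calo(V))$; the center of $\Lambda$ is $R$. For an irreducible representation $\rho$, let $E_\rho=\calo(V)\otimes\rho$, and let $S_\rho$ be $\rho$ placed at the origin. Since $\Lambda$ is non-negatively graded, Noetherian and of finite global dimension, the classes $[E_\rho]$ form a basis of $K_0(\Lambda)$. The Euler form satisfies $\chi(E_\rho,S_\sigma)=\delta_{\rho\sigma}$.

The open set of free orbits is denoted by $Y_0\subset Y$; its complement has codimension at least $2$. We write $\Delta\subset X\times X$ for the diagonal and $p_1,p_2$ for the projections. Functors are derived, and so are the fibers of a complex at closed points. Singular (co)homology has rational coefficients.

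From now until Subsection~\ref{glob}, $X$ is assumed to be a crepant resolution of $Y$. Outside $\Delta$, the fiber product $X\times_YX$ is contained in the square of the exceptional locus. Thus for $n\geq2$ it has dimension at most $2n-2$, which explains the cases $n\leq4$ and $n\leq 5$ above.

\section{Point-like families.}

This section isolates the obstruction $\N$ and records what the intersection theorem says about it.

\begin{defn}
The family $\PP$ is \emph{point-like} if for every closed point $x\in X$ and every $i$ we have $\dim\Ext^i_\Lambda(\PP_x,\PP_x)=\binom ni$.
\end{defn}

This is a condition on each member of the family separately. In Section~\ref{hoch} we will show that it has the following global consequence, with no restriction on the dimension.

\begin{prop}\label{key}
If $\PP$ is point-like, then $\Phi\Psi$ induces the identity map of $K_0(\Lambda)$.
\end{prop}

\subsection{Adjunctions.}

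We work with the standard dg enhancements. By \cite{T}, functors between them are described by kernels, and derived natural transformations by $\Ext$ groups between kernels. Adjunctions are understood in this sense.

The support of $\PP$ lies in $X\times_YV$, so it is proper over both factors. By Grothendieck duality, $\Phi$ has a left and a right adjoint. Their kernels are obtained from $\PP^\vee[n]$ by twisting with $\omega_V$ and with $\omega_X$, respectively. The first bundle is equivariantly trivial because $\Gamma\subset SL(V)$, and the second is trivial because $\pi$ is crepant. So one functor $\Psi$ is both left and right adjoint to $\Phi$. Both adjunctions are compatible with restriction to open subsets of $Y$, and over $Y_0$ the two functors are mutually inverse equivalences.

Let $\QQ\in D^b(\Coh(X\times X))$ be the kernel of $\Psi\Phi$, so that $\Psi\Phi(\F)=p_{2*}(\QQ\otimes p_1^*\F)$. Its fiber at $(x,y)$ is the fiber of $\Psi(\PP_x)$ at $y$, which is dual to $\RHom(\Psi\PP_x,\calo_y)=\RHom(\PP_x,\PP_y)$. Hence
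\begin{equation}\label{fiber}
H^{-i}\big(\QQ|_{(x,y)}\big)\cong\Ext^i_\Lambda(\PP_x,\PP_y)^*.
\end{equation}
These groups vanish unless $0\leq i\leq n$ and $\pi(x)=\pi(y)$. Serre duality reads
\begin{equation}\label{serre}
\Ext^i_\Lambda(\PP_x,\PP_y)^*\cong\Ext^{n-i}_\Lambda(\PP_y,\PP_x).
\end{equation}

\begin{lemma}\label{split}
The unit of adjunction $\eta:\calo_\Delta\to\QQ$ is a split injection. Thus $\QQ\cong\calo_\Delta\oplus\N$, with $\N$ supported in $X\times_YX$. The family $\PP$ is point-like if and only if $\Supp\N\cap\Delta=\emptyset$.
\end{lemma}

\begin{proof}
The other adjunction has a counit $\varepsilon:\QQ\to\calo_\Delta$. The composition $\varepsilon\eta$ is an element of $H^0(X,\calo_X)=R$. It is invertible on $Y_0$, hence on $Y$. This proves the first claim. The cohomology of $\calo_\Delta|_{(x,x)}$ in degree $-i$ has dimension $\binom ni$, so the last claim follows from \eqref{fiber}.
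\end{proof}

\begin{remark}
The element $\varepsilon\eta$ is the quantum dimension of the kernel. This use of its invertibility is familiar from the theory of orbifold equivalence \cite{CR}.
\end{remark}

\subsection{The intersection theorem.}

We need two facts about a complex $\mathcal E$ of vector bundles on a smooth variety which is placed in degrees $a,\dots,a+m$ (see \cite[\S5]{BM}, \cite[\S5]{BKR}). By the intersection theorem, every irreducible component of the support of its cohomology has codimension at most $m$. By the acyclicity lemma, if this support has codimension at least $m$, then $\mathcal E$ has cohomology only in degree $a+m$.

\begin{lemma}\label{amp}
Assume that $M_\theta$ is smooth along $X$.
\begin{enumerate}
\item If $\dim X\times_YX\leq n+3$, then $\PP$ is point-like.
\item If $\dim X\times_YX\leq n+2$, then $\N[-1]$ is a sheaf, and every irreducible component of its support has dimension $n+2$.
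\end{enumerate}
\end{lemma}

\begin{proof}
By stability, $\Hom(\PP_x,\PP_y)$ is zero for $x\neq y$ and one-dimensional for $x=y$. The space $\Ext^1(\PP_x,\PP_x)$ is the tangent space to $M_\theta$, so it has dimension $n$. By \eqref{fiber} and \eqref{serre}, the fiber $\N|_{(x,y)}$ has cohomology only in degrees $[-(n-1),-1]$, and for $x=y$ only in degrees $[-(n-2),-2]$. Near the given point, $\N$ is then represented by a complex of vector bundles placed in the same degrees.

It follows that every component of $\Supp\N$ has dimension at least $2n-(n-2)=n+2$, and that a component which meets $\Delta$ has dimension at least $2n-(n-4)=n+4$. The second bound gives (i), by Lemma~\ref{split}. The first bound and the acyclicity lemma give (ii).
\end{proof}

\section{Hochschild homology.}\label{hoch}

Here we prove Proposition~\ref{key}. We refer to \cite{Ke} for Hochschild homology and cohomology of dg categories, and to \cite{CW} for the language of kernels.

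\subsection{Cap products.}

For a dg category $\A$, a class $\alpha\in HH^\bullet(\A)$ is a derived natural transformation of the identity functor. It acts on $HH_\bullet(\A)$ by the cap product. A functor $F:\A\to\B$ induces a map $F_*:HH_\bullet(\A)\to HH_\bullet(\B)$, compatible with the Chern characters $K_0\to HH_0$. It also induces maps
$$
HH^\bullet(\A)\longrightarrow\Ext^\bullet(F,F)\longleftarrow HH^\bullet(\B),
$$
which we write as $\alpha\mapsto F\alpha$ and $\beta\mapsto\beta F$. The next lemma is standard.

\begin{lemma}\label{cap}
If $F\alpha=\beta F$, then $F_*(\alpha\cap c)=\beta\cap F_*(c)$ for every $c\in HH_\bullet(\A)$.
\end{lemma}

\begin{proof}
After replacing $\A$ by a quasi-equivalent category, we may assume that $F$ is a dg functor. Then $\Ext^\bullet(F,F)$ is the Hochschild cohomology of $\A$ with coefficients in the bimodule $\B(F-,F-)$. A cochain $\gamma$ with these coefficients sends Hochschild chains of $\A$ to Hochschild chains of $\B$ by the rule
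$$
a_0[a_1|\dots|a_m]\longmapsto\sum_k\pm F(a_0)\,\gamma(a_1,\dots,a_k)\,[Fa_{k+1}|\dots|Fa_m].
$$
This is the cap product with coefficients, followed by the map induced by $F$, so it passes to (co)homology. For $\gamma=F\alpha$ it gives $F_*(\alpha\cap c)$, and for $\gamma=\beta F$ it gives $\beta\cap F_*(c)$.
\end{proof}

\begin{lemma}\label{scalar}
Let $F$ be a dg endofunctor of the category of perfect $\Lambda$-modules. Assume that $F\alpha=\alpha F$ for all $\alpha\in HH^\bullet(\Lambda)$, and that $F(\calo(V))$ has generic rank $1$ on $V$. Then $F$ induces the identity on $HH_\bullet(\Lambda)$ and on $K_0(\Lambda)$.
\end{lemma}

\begin{proof}
The Koszul resolution of the diagonal bimodule is self-dual, because $\Gamma\subset SL(V)$. It gives an isomorphism
$$
\RHom_{\Lambda^e}(\Lambda,\Lambda^e)[n]\cong\Lambda,\qquad\Lambda^e=\Lambda\otimes\Lambda^{op}.
$$
Such an isomorphism is a class $\Omega\in HH_n(\Lambda)$, and composition with it is the cap product $\alpha\mapsto\alpha\cap\Omega$. Therefore $HH_\bullet(\Lambda)$ is a free $HH^\bullet(\Lambda)$-module generated by $\Omega$. This is Van den Bergh's duality \cite{VdB}.

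By Lemma~\ref{cap}, $F_*$ is an endomorphism of this module of degree $0$. So it is multiplication by some $f\in HH^0(\Lambda)=R$. To find $f$, use the $R$-linear map $HH_0(\Lambda)=\Lambda/[\Lambda,\Lambda]\to R$ given by the trace on $\End_R(\calo(V))$. It sends the Chern character of a perfect module to its generic rank on $V$. Applying it to the equality $\ch(F(\calo(V)))=f\cdot\ch(\calo(V))$, we get $f=1$.

Finally, $\ch:K_0(\Lambda)\to HH_0(\Lambda)$ is injective, since the images of the $[E_\rho]$ are linearly independent already in the quotient $HH_0(\C[\Gamma])$.
\end{proof}

\subsection{Proof of Proposition~\ref{key}.}

By adjunction and Lemma~\ref{split},
$$
\Ext^\bullet(\Phi,\Phi)\cong\Ext^\bullet_{X\times X}(\calo_\Delta,\QQ)\cong HH^\bullet(X)\oplus\Ext^\bullet_{X\times X}(\calo_\Delta,\N).
$$
Under this identification, the map $\beta\mapsto\Phi\beta$ is composition with $\eta$, that is, the inclusion of the first summand. The second summand is zero, because $\PP$ is point-like and the two supports are therefore disjoint. Hence for every $\alpha\in HH^\bullet(\Lambda)$ there is a class $\beta\in HH^\bullet(X)$ with
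\begin{equation}\label{int1}
\alpha\Phi=\Phi\beta.
\end{equation}

We claim that the same classes satisfy
\begin{equation}\label{int2}
\Psi\alpha=\beta\Psi.
\end{equation}
Let $e:\Phi\Psi\to\id$ be the counit. The map $\gamma\mapsto e\circ\Phi\gamma$ is a bijection from $\Ext^\bullet(\Psi,\Psi)$ to $\Ext^\bullet(\Phi\Psi,\id)$. By naturality of $e$, it sends $\Psi\alpha$ to $\alpha\circ e$. By \eqref{int1} and naturality of $\alpha$, it sends $\beta\Psi$ to
$$
e\circ(\Phi\beta\Psi)=e\circ(\alpha\Phi\Psi)=\alpha\circ e.
$$
This proves \eqref{int2}.

Combining \eqref{int1} and \eqref{int2}, we obtain $\alpha\Phi\Psi=\Phi\beta\Psi=\Phi\Psi\alpha$ for every $\alpha$. Moreover, $\Phi\Psi$ is the identity over $Y_0$, so it preserves generic ranks. Thus Lemma~\ref{scalar} applies to $F=\Phi\Psi$. \qed

\section{Generalities on crepant resolutions.}

In this section $\ch$ denotes the Chern character with values in $H^\bullet(X)$.

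\subsection{Chern characters.}

We use a theorem of V. Batyrev \cite[Theorem 8.4]{Ba}: for a crepant resolution of $V/\Gamma$, the total dimension of the cohomology of $\pi^{-1}(0)$ equals the number of conjugacy classes in $\Gamma$. The dilations of $V$ act on $X$ and contract $Y$ to the origin, so $H^\bullet(X)\cong H^\bullet(\pi^{-1}(0))$.

\begin{prop}\label{num}
Assume that $\PP$ is point-like.
\begin{enumerate}
\item The classes $\ch(\R_\rho)$ form a $\Q$-basis of $H^\bullet(X)$ and a $\Z$-basis of $\ch(K_0(X))$.
\item For every $\F\in D^b(\Coh(X))$ we have $\ch\big(p_{2*}(\N\otimes p_1^*\F)\big)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The objects $\Psi S_\sigma$ are supported on the projective variety $\pi^{-1}(0)$. By the Riemann--Roch theorem \cite{BFM}, there are linear functionals $\lambda_\sigma$ on $H^\bullet(X)$ such that
$$
\lambda_\sigma(\ch a)=\chi(a,\Psi S_\sigma)=\chi(\Phi a,S_\sigma)\qquad\text{for all }a\in K_0(X).
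$$
By Proposition~\ref{key}, $\lambda_\sigma(\ch\Psi E_\rho)=\chi(E_\rho,S_\sigma)=\delta_{\rho\sigma}$. By Batyrev's theorem, the classes $\ch(\Psi E_\rho)$ therefore form a basis of $H^\bullet(X)$, and the $\lambda_\sigma$ form the dual basis. The $\lambda_\sigma$ take integer values on $\ch(K_0(X))$, so the same classes are a $\Z$-basis of this group. We have $\Psi E_\rho\cong\R_\rho^\vee$, since $\RHom(E_\rho,\Phi\F)=R\Gamma(X,\R_\rho\otimes\F)$. Passing to duals proves (i).

Using Proposition~\ref{key} once more, we get
$$
\lambda_\sigma(\ch\Psi\Phi\F)=\chi(\Phi\Psi\Phi\F,S_\sigma)=\chi(\Phi\F,S_\sigma)=\lambda_\sigma(\ch\F)
$$
for every $\sigma$. Hence $\ch(\Psi\Phi\F)=\ch(\F)$. Since $\QQ=\calo_\Delta\oplus\N$, this is (ii).
\end{proof}

\subsection{Cycles in the fibers.}

On a non-compact variety, a non-zero effective cycle may have zero class in cohomology. The next lemma excludes this for the cycles that we will meet. It is a form of the generalized Grauert criterion of \cite{dCM}; we include the short proof.

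\begin{lemma}\label{grauert}
Let $f:X'\to Y'$ be a projective morphism, with $X'$ smooth of pure dimension $m=2d-2$ and $\dim X'\times_{Y'}X'\leq m+2$. Then every non-zero effective $d$-dimensional cycle contained in finitely many fibers of $f$ has non-zero class in $H^{m-2}(X')$.
\end{lemma}

\begin{proof}
Let $i:T\to Y'$ be the inclusion of the image of the cycle, and let $F=f^{-1}(T)$. Since $F$ is projective, the cycle is non-zero in $H_{m+2}(F)$. Put $K=Rf_*\Q[m]$. The class map from $H_{m+2}(F)$ to $H^{m-2}(X')$ is the natural map
\begin{equation}\label{costalk}
H^{-2}(T,i^!K)\to H^{-2}(Y',K),
\end{equation}
and we show that it is injective.

If the stalk of $\mathcal H^l(K)$ at $y$ is non-zero, then $2\dim f^{-1}(y)\geq m+l$. By the bound on the fiber product, such points form a set of dimension at most $2-l$. So the perverse cohomology of $K$ vanishes in degrees $>2$. As $K$ is self-dual, it also vanishes in degrees $<-2$. By the decomposition theorem \cite{BBD}, $K$ is a direct sum of objects $I[-j]$, where $I$ is a simple perverse sheaf and $|j|\leq2$.

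If the support of $I$ has positive dimension, then $i^!I$ has cohomology only in degrees $\geq1$. Then $i^!I[-j]$ has cohomology only in degrees $\geq-1$, and it does not contribute to the left-hand side of \eqref{costalk}. Thus this side comes entirely from the summands supported at points of $T$. On those summands \eqref{costalk} is an isomorphism.
\end{proof}

\begin{prop}\label{pos}
Assume that $\dim X\times_YX\leq n+2$. Let $\mathcal M$ be a non-zero coherent sheaf on $X\times X$ whose support lies in $X\times_YX$ and has pure dimension $n+2$. Let $L$ be an ample line bundle on $X$. Then $\ch\big(p_{2*}(\mathcal M\otimes p_1^*L^k)\big)\neq0$ for $k\gg0$.
\end{prop}

\begin{proof}
On $\Supp\mathcal M$ the map $p_2$ is projective and $p_1^*L$ is relatively ample. So for $k\gg0$ the object $\G=p_{2*}(\mathcal M\otimes p_1^*L^k)$ is a sheaf with support $p_2(\Supp\mathcal M)$. Let $D$ be the effective cycle formed by the components of this support of maximal dimension, with the multiplicities given by $\G$. The class $[D]$ is a homogeneous component of $\ch(\G)$, so it suffices to prove that $[D]\neq0$.

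Let $Z$ be an irreducible component of $\Supp\mathcal M$. Let $S\subset Y$ be its image, let $s=\dim S$, and let $d$ be the dimension of the fiber of $\pi$ over a general point of $S$. Then
$$
n+2=\dim Z\leq s+2d\leq\dim X\times_YX\leq n+2.
$$
Hence $2d=n+2-s$, and a general fiber of $Z\to S$ is a union of products of two $d$-dimensional components of a fiber of $\pi$. It follows that $\dim p_2(Z)=s+d=(n+2+s)/2$. So the components of $D$ are the sets $p_2(Z)$ for which $s$ is maximal. Fix this maximal $s$ and the corresponding $d$.

Embed $Y$ in an affine space, let $Y'$ be its intersection with a general affine subspace of codimension $s$, and put $X'=\pi^{-1}(Y')$. By Bertini's theorem, $X'$ is smooth of pure dimension $m=n-s=2d-2$, and $\dim X'\times_{Y'}X'\leq m+2$. The subspace meets the image of each component of $D$ in a non-empty finite set of general points. Therefore $X'$ meets $D$ properly, in a non-zero effective $d$-dimensional cycle contained in finitely many fibers. By Lemma~\ref{grauert}, the restriction of $[D]$ to $X'$ is non-zero.
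\end{proof}

\section{Equivalences.}

\subsection{Linear quotients.}

\begin{proof}[Proof of Theorem~\ref{five}]
The family $\PP$ is point-like by Lemma~\ref{amp}~(i), so Proposition~\ref{num}~(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Phi$ is an equivalence. Then at each $x\in X$ the tangent space $\Ext^1(\PP_x,\PP_x)$ of $M_\theta$ is isomorphic to $\Ext^1(\calo_x,\calo_x)$ and has dimension $n$. Since $\dim X=n$, the scheme $M_\theta$ is smooth at $x$.

Conversely, suppose that $M_\theta$ is smooth along $X$. By Lemma~\ref{amp}, the family $\PP$ is point-like, and $\mathcal M=\N[-1]$ is a sheaf whose support is empty or of pure dimension $n+2$. By Proposition~\ref{num}~(ii), we have $\ch(p_{2*}(\mathcal M\otimes p_1^*L^k))=0$ for every line bundle $L$ and every $k$. Proposition~\ref{pos} now shows that $\mathcal M=0$. Hence $\eta$ is an isomorphism, and $\Phi$ is fully faithful.

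We conclude as in \cite{BKR} and \cite[\S2]{BK}. Since $\Psi$ is adjoint to $\Phi$ on both sides, the left and the right orthogonals to the image of $\Phi$ both equal the kernel of $\Psi$. So the image is a direct summand of $D^b(\Coh^\Gamma(V))$. The projection onto this summand defines a central idempotent in $\Lambda$. It is non-zero, because $\Lambda$ generates the category. The center $R$ is a domain, so this idempotent is $1$, and $\Phi$ is essentially surjective.
\end{proof}

\begin{remark}
When $\Phi$ is an equivalence, $\Psi(\Lambda)=\bigoplus_\rho(\R_\rho^\vee)^{\oplus\dim\rho}$ is a tilting bundle on $X$ with endomorphism algebra $\Lambda^{op}\cong\Lambda$. It is thus a bundle of the kind constructed by quantization in \cite{BK} for symplectic groups. In particular, $H^i(X,\R_\rho^\vee\otimes\R_\sigma)=0$ for all $\rho$, $\sigma$ and all $i>0$.
\end{remark}

\begin{remark}\label{rem5}
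If $\dim X\times_YX=n+3$, then $\N$ may have cohomology in two adjacent degrees. Their contributions to the Chern character have opposite signs and could cancel. This is why the argument does not give an equivalence for $n=5$.
\end{remark}

\subsection{Global quotients.}\label{glob}

\begin{proof}[Proof of Theorem~\ref{global}]
We keep the notation $\PP$, $\Phi$ for the universal cluster and the functor it defines. The canonical bundles of $X$ and $U$ are pulled back from the same line bundle on $U/\Gamma$. Hence $\Phi$ again has a two-sided adjoint $\Psi$.

Let $u\in U$ have stabilizer $\Gamma_u$, and put $V=T_uU$. The action of $\Gamma_u$ can be linearized in the formal neighborhood of $u$. This identifies the completed local ring of $U/\Gamma$ at the image of $u$ with that of $V/\Gamma_u$ at the origin. After base change to this ring, induction from $\Gamma_u$ to $\Gamma$ identifies $\Hilb^{\Gamma_u}(V)$ with $\Hilb^\Gamma(U)$, together with the universal clusters.

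Let $X_u\subset\Hilb^{\Gamma_u}(V)$ be the closure of the set of free orbits. Consider the set of points of $X_u$ at which either $\Hilb^{\Gamma_u}(V)$ is singular or the map to $V/\Gamma_u$ is not crepant. It is closed and invariant under dilations. By the above identification it does not meet the fiber over the origin. Since $X_u$ is proper over $V/\Gamma_u$, this set is empty. Thus Theorem~\ref{main} applies to $X_u$.

It follows that the map
$$
\Ext^\bullet_X(\calo_x,\calo_y)\to\Ext^\bullet_U(\PP_x,\PP_y)^\Gamma
$$
is bijective whenever $x$ and $y$ lie over the same point of $U/\Gamma$. Otherwise both sides vanish. As in \eqref{fiber}, this map is dual to the fiber at $(x,y)$ of the counit $\Psi\Phi\to\id$, viewed as a map of kernels. So the counit is an isomorphism, and $\Phi$ is fully faithful. As before, its image is a direct summand. The category $D^b(\Coh^\Gamma(U))$ is indecomposable for a faithful action on a connected variety \cite[\S4]{BKR}, so $\Phi$ is an equivalence.
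\end{proof}

\end{document}
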